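\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}
\theoremstyle{definition}
\newtheorem{question}{Question}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\ded}{ded}
\DeclareMathOperator{\pp}{pp}
\DeclareMathOperator{\pcf}{pcf}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\Col}{Col}
\numberwithin{equation}{subsection}
\numberwithin{proposition}{subsection}

\begin{document}
\title{Dedekind cuts and pseudopowers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Answering a question of Chernikov, Kaplan, and Shelah, we show that $\ded\mu<(\ded\mu)^{\aleph_0}<2^\mu$ is consistent, with $\mu=\aleph_{\omega+1}$. The Pseudopower Dichotomy identifies the cardinal arithmetic this requires, and shows that our use of large cardinals is unavoidable.
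\end{abstract}
\maketitle

\section{Introduction}

\subsection{Overview}
For an infinite cardinal $\mu$, let $\ded\mu$ be the supremum of the number of cuts in a linear order of size at most $\mu$. One always has
\begin{equation}
\label{chain}
\ded\mu\leq(\ded\mu)^{\aleph_0}\leq 2^\mu,
\end{equation}
and it is known that either inequality can be strict. Chernikov, Kaplan, and Shelah \cite[Problem 6.13]{CKS} asked whether both can be strict at the same cardinal, and the problem is raised again in \cite{CS}. We show that they can.

\begin{theorem}
\label{main}
If the existence of a supercompact cardinal is consistent with {\sf ZFC}, then so is
\begin{equation}
\label{goal}
\ded\aleph_{\omega+1}<(\ded\aleph_{\omega+1})^{\aleph_0}<2^{\aleph_{\omega+1}}.
\end{equation}
\end{theorem}

Our starting point is Eisworth's Pseudopower Dichotomy \cite{E}, which says that a singular cardinal either resembles a strong limit or inherits its pseudopowers from smaller cardinals that do. We use it to characterize, in {\sf ZFC}, when the second inequality of (\ref{chain}) is strict, and to find a necessary condition for the first. These results tell us what a model of (\ref{goal}) should look like, and we then build one from iterated ultrapowers. They also show that the answer to the question is negative if $0^\sharp$ does not exist, even though neither strict inequality needs large cardinals on its own.

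\subsection{Counting cuts}
By a {\em cut} of a linear order we mean a downward closed subset, and the cofinality of a cut is its cofinality as a linear order. A tree with at most $\mu$ nodes has at most $\ded\mu$ branches of any given length (see \cite[Proposition 6.5]{CKS}). In particular $\mu^{\aleph_0}\leq\ded\mu$.

The interest of (\ref{chain}) comes from model theory. By work of Keisler and Shelah (see \cite{K} and \cite[Section 1]{CS}), the function counting the types over models of size $\mu$ of a countable complete theory is one of
\begin{equation}
\label{six}
\mu,\quad \mu+2^{\aleph_0},\quad \mu^{\aleph_0},\quad \ded\mu,\quad (\ded\mu)^{\aleph_0},\quad 2^\mu.
\end{equation}
Mitchell \cite{Mi} proved that $\ded\mu<2^\mu$ is consistent when $\mu$ has uncountable cofinality. Keisler asked whether the fourth and fifth functions can differ, and Kunen observed that they agree whenever $\mu^{\aleph_0}=\mu$ (see \cite[Section 6]{CKS}). Keisler's question was answered in \cite{CKS} by a model of $\ded\aleph_\omega=\aleph_{\omega+\omega}$, but there $(\ded\aleph_\omega)^{\aleph_0}=2^{\aleph_\omega}$. We know of no earlier model in which $\ded\mu<(\ded\mu)^{\aleph_0}$ for a regular $\mu$.

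\subsection{Pseudopowers and covering numbers}
We refer to \cite{AM} for basic pcf theory. If $\cf(\eta)\leq\mu<\eta$, then $\pp_\mu(\eta)$ is the supremum of the cofinalities of the ultraproducts $\prod A/D$, where $A$ is a set of at most $\mu$ regular cardinals cofinal in $\eta$ and $D$ is an ultrafilter on $A$ containing no bounded set. We write $\pp(\eta)$ for $\pp_{\cf(\eta)}(\eta)$, so that $\eta^+\leq\pp(\eta)\leq\eta^{\cf(\eta)}$. {\em Shelah's Strong Hypothesis} ({\sf SSH}) asserts that $\pp(\eta)=\eta^+$ for every singular $\eta$. It follows from the covering lemma if $0^\sharp$ does not exist.

\begin{definition}[\cite{E}]
Suppose $\cf(\eta)\leq\mu<\eta$. The cardinal $\eta$ is {\em eventually $\Gamma(\mu^+,\aleph_0)$-closed} if $\pp_\mu(\zeta)<\eta$ for all sufficiently large singular $\zeta<\eta$ of cofinality at most $\mu$.
\end{definition}

We need the following instances of two results from Sections 4.1 and 3.2 of \cite{E}. Both have their origin in Chapter VIII of \cite{Sh}.

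\begin{theorem}
\label{dichotomy}
Suppose $\cf(\eta)\leq\mu<\eta$.
\begin{enumerate}
\item ({\sf Pseudopower Dichotomy}) Either $\eta$ is eventually $\Gamma(\mu^+,\aleph_0)$-closed, or it is a limit of eventually $\Gamma(\mu^+,\aleph_0)$-closed cardinals $\zeta$ with $\cf(\zeta)\leq\mu$ and $\pp_\mu(\zeta)=\pp_\mu(\eta)$.
\item ({\sf Reduction in size}) If $\eta$ is eventually $\Gamma(\mu^+,\aleph_0)$-closed, then $\pp_\mu(\eta)=\pp(\eta)$.
\end{enumerate}
\end{theorem}

Only one kind of covering number will appear. Call $\mathcal P\subseteq[S]^{\leq\mu}$ a {\em $\mu$-cover} of the set $S$ if each member of $[S]^{\leq\mu}$ is contained in the union of countably many members of $\mathcal P$. Let $c_\mu(\nu)$ be the least size of a $\mu$-cover of $\nu$. For $\nu>\mu$ this is Shelah's $\cov(\nu,\mu^+,\mu^+,\aleph_1)$, and his cov vs.\ pp Theorem \cite[II.5.4]{Sh} gives the following bound. A new proof appears in \cite{E2}.

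\begin{theorem}
\label{covpp}
If $\aleph_0<\mu\leq\nu$, then
\begin{equation}
c_\mu(\nu)\leq\nu+\sup\{\pp_\mu(\eta):\cf(\eta)\leq\mu<\eta\leq\nu\}.
\end{equation}
\end{theorem}

\subsection{Overview revisited}
We can now describe the plan. We will see that $(\ded\mu)^{\aleph_0}<2^\mu$ exactly when some eventually closed $\eta\leq\ded\mu$, of uncountable cofinality at most $\mu$, has pseudopower above $(\ded\mu)^{\aleph_0}$. This suggests starting with a strong limit $\eta$ for which $2^\eta$ is large, and arranging $\ded\mu=\eta^{+\omega}$ by adding $\eta^{+n+1}$ Cohen subsets to the $n$th of a sequence of small regular cardinals. These cardinals should lie below $\cf(\eta)$, or we would create $\eta^{\cf(\eta)}$ branches through a small tree. So we put them below $\aleph_\omega$, and make $\cf(\eta)=\mu=\aleph_{\omega+1}$.

Our second {\sf ZFC} theorem then calls for another failure of {\sf SSH}, this time at $\aleph_\omega$. We obtain the Cohen sets and this failure together, in an inner model $N$ that lies inside a generic extension of each finite iterate of an extender ultrapower. We never analyze a forcing that produces $N$. Instead, cuts of different cofinalities are counted in different outer models.

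The idea of studying a model through the iterates that contain it goes back to Bukovsk\'y \cite{B} and Dehornoy \cite{D}. It has been developed for extenders and interleaved generic objects by Ben-Neria, Hayut, and Unger \cite{BHU} and by Hayut \cite{H}.

\subsection{Structure of the paper}
\begin{itemize}
\item Section 2 applies the dichotomy to each of the inequalities in (\ref{chain}).
\item Section 3 constructs the model $N$.
\item Section 4 computes $\ded\aleph_{\omega+1}$ in $N$ and proves Theorem~\ref{main}.
\item Section 5 returns to the list (\ref{six}) and poses some questions.
\end{itemize}

\section{Applying the dichotomy}

\subsection{From cuts to pseudopowers}
Both theorems of this section follow one pattern: an order with many cuts makes a covering number large, and the dichotomy then finds the singular cardinal responsible. The first step is a counting argument in the style of Baumgartner \cite{Ba}.

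\begin{lemma}
\label{count}
A linear order $I$ of size at most $\nu$ has at most $c_\mu(\nu)\cdot\ded\mu$ cuts whose cofinality lies in $[\aleph_1,\mu]$.
\end{lemma}
\begin{proof}
Let $\mathcal P$ be a $\mu$-cover of $I$ of size at most $c_\mu(\nu)$. Such a cut $C$ has a cofinal subset of size at most $\mu$, which is covered by countably many members of $\mathcal P$. As $C$ has uncountable cofinality, one of them, say $W$, meets $C$ cofinally. So $C$ is determined by $W$ together with the cut $C\cap W$ of $W$.
\end{proof}

\begin{lemma}
\label{locate}
Suppose $\aleph_0<\mu\leq\nu$ and $\nu^{\aleph_0}\leq\chi<c_\mu(\nu)$. Then there is an eventually $\Gamma(\mu^+,\aleph_0)$-closed $\eta$ such that
\begin{equation}
\aleph_0<\cf(\eta)\leq\mu<\eta\leq\nu\quad\text{and}\quad\chi<\pp(\eta).
\end{equation}
\end{lemma}
\begin{proof}
Theorem~\ref{covpp} provides $\eta$ with $\cf(\eta)\leq\mu<\eta\leq\nu$ and $\pp_\mu(\eta)>\chi$. If $\eta$ is not eventually $\Gamma(\mu^+,\aleph_0)$-closed, the dichotomy lets us replace it by a smaller cardinal that is, keeping these properties. Reduction in size now gives $\pp(\eta)>\chi$. If $\cf(\eta)$ were countable, we would have $\pp(\eta)\leq\eta^{\aleph_0}\leq\chi$.
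\end{proof}

\subsection{The upper inequality}
The next theorem is a relative of Shelah's \cite[4.3]{Sh410}, which is used in \cite{CS}. The point for us is that $\eta$ is found at or below $\ded\mu$, while its pseudopower exceeds $(\ded\mu)^{\aleph_0}$.

\begin{theorem}
\label{upper}
We have $(\ded\mu)^{\aleph_0}<2^\mu$ if and only if there is an eventually $\Gamma(\mu^+,\aleph_0)$-closed $\eta$ such that
\begin{equation}
\aleph_0<\cf(\eta)\leq\mu<\eta\leq\ded\mu\quad\text{and}\quad(\ded\mu)^{\aleph_0}<\pp(\eta).
\end{equation}
\end{theorem}
\begin{proof}
Any such $\eta$ satisfies $\pp(\eta)\leq\eta^\mu=2^\mu$, which gives one direction. For the other, let $\delta=\ded\mu$ and $\chi=\delta^{\aleph_0}$, and let $\theta\leq\mu$ be least with $2^\theta>\chi$. Then $\cf(\theta)$ is uncountable, since otherwise $2^\theta\leq\chi^{\aleph_0}=\chi$.

Let $I$ consist of the eventually zero members of ${}^\theta2$, ordered lexicographically, so $|I|\leq\chi$. The remaining $2^\theta$ members of ${}^\theta2$ determine distinct cuts of $I$, each of cofinality $\cf(\theta)$. By Lemma~\ref{count},
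\begin{equation}
\label{big}
c_\mu(\chi)>\chi.
\end{equation}

Next we claim that
\begin{equation}
\label{power}
c_\mu(\chi)\leq c_\mu(\delta)^{\aleph_0}.
\end{equation}
Fix a $\mu$-cover $\mathcal P$ of $\delta$ of minimal size. If $W$ is a countable union of members of $\mathcal P$, then $|{}^\omega W|\leq\mu^{\aleph_0}\leq\delta$, so ${}^\omega W$ has a $\mu$-cover $\mathcal P_W$ of size at most $c_\mu(\delta)$. Every subset of ${}^\omega\delta$ of size at most $\mu$ lies inside one of the sets ${}^\omega W$. Hence the union of the $\mathcal P_W$ is a $\mu$-cover of ${}^\omega\delta$, and (\ref{power}) follows.

Since $\chi^{\aleph_0}=\chi$, (\ref{big}) and (\ref{power}) give $c_\mu(\delta)>\chi$. Now apply Lemma~\ref{locate} with $\nu=\delta$.
\end{proof}

\subsection{The lower inequality}
Here we combine the same two lemmas with the ultraproduct argument behind Kunen's observation.

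\begin{theorem}
\label{lower}
Suppose $\cf(\mu)>\aleph_0$ and $\ded\mu<(\ded\mu)^{\aleph_0}$. Then at least one of the following holds:
\begin{enumerate}
\item some singular $\theta<\mu$ of countable cofinality has $\pp(\theta)>\mu$;
\item some eventually $\Gamma(\mu^+,\aleph_0)$-closed $\eta$ satisfies
\begin{equation}
\aleph_0<\cf(\eta)\leq\mu<\eta\leq\mu^{\aleph_0}<\ded\mu<\pp(\eta).
\end{equation}
\end{enumerate}
\end{theorem}
\begin{proof}
Assume (1) fails, let $\delta=\ded\mu$, and let $\lambda\leq\delta$ be least with $\lambda^{\aleph_0}>\delta$. Then $\mu^{\aleph_0}<\lambda$ and $\cf(\lambda)=\aleph_0$. Choose an increasing sequence of regular cardinals $\lambda_n>\mu^{\aleph_0}$ with limit $\lambda$. For each $n$ there is a linear order $I_n$ of size at most $\mu$ with at least $\lambda_n$ cuts. At most $\mu^{\aleph_0}$ of these have countable cofinality, so $\lambda_n$ of them share an uncountable cofinality $\tau_n\leq\mu$. Passing to a subsequence, we may assume that the $\tau_n$ are constant or strictly increasing.

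Let $U$ be a non-principal ultrafilter on $\omega$, and let $\tau=\cf(\prod\tau_n/U)$. In the constant case $\tau=\tau_0$. In the increasing case $\theta=\sup_n\tau_n$ is below $\mu$, and $\theta<\tau\leq\pp(\theta)\leq\mu$. Either way, $\aleph_1\leq\tau\leq\mu$.

Assign distinct cuts $C_s$ of $I_n$, of cofinality $\tau_n$, to the sequences $s\in\prod_{k\leq n}\lambda_k$. The order $I=\prod I_n/U$ has size at most $\mu^{\aleph_0}$. Each $f\in\prod_k\lambda_k$ gives a cut $\prod_n C_{f\restriction(n+1)}/U$ of $I$ of cofinality $\tau$, and different functions give different cuts. There are $\lambda^{\aleph_0}>\delta$ of them, so $c_\mu(\mu^{\aleph_0})>\delta$ by Lemma~\ref{count}. Lemma~\ref{locate}, with $\nu=\mu^{\aleph_0}$ and $\chi=\delta$, yields (2).
\end{proof}

\begin{corollary}
\label{ssh}
Assume {\sf SSH}. If $\ded\mu<(\ded\mu)^{\aleph_0}$, then $(\ded\mu)^{\aleph_0}=2^\mu$ and $\cf(\mu)=\aleph_0$.
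\end{corollary}
\begin{proof}
If $(\ded\mu)^{\aleph_0}<2^\mu$, then Theorem~\ref{upper} gives $\eta<(\ded\mu)^{\aleph_0}<\pp(\eta)$. If $\cf(\mu)>\aleph_0$, then each alternative of Theorem~\ref{lower} likewise places a cardinal strictly between a singular cardinal and its pseudopower.
\end{proof}

\section{Building the model}

\subsection{Hypotheses}
We assume familiarity with extenders, their iterations, and the lifting of embeddings; \cite{C} covers the forcing background. Throughout this section and the next, $V_0$ is a model of {\sf ZFC} with cardinals $\kappa$, $\rho=\kappa^{++}$, and $\eta$ such that:
\begin{enumerate}
\item[(a)] $2^\alpha=\alpha^+$ for every infinite cardinal $\alpha\leq\kappa^+$;
\item[(b)] there is a $(\kappa,\rho)$-extender $E$ with well-founded ultrapower $j:V_0\to M^0$, such that $H(\rho)\subseteq M^0$;
\item[(c)] $\rho\leq\eta$ and $\eta^\kappa=\eta$.
\end{enumerate}
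Given (a), condition (b) says that $\kappa$ is $(\kappa+2)$-strong. Every element of $M^0$ has the form $j(f)(a)$, where $f$ has domain $[\kappa]^{<\omega}$ and $a\in[\rho]^{<\omega}$. In $M^0$ we have $\rho=\kappa^{++}<j(\kappa)$ and $\rho^{<\rho}=\rho$. We set
\begin{equation}
\lambda_n=\eta^{+n+1}\quad\text{and}\quad\lambda=\eta^{+\omega},
\end{equation}
and note that $\lambda_n^\kappa=\lambda_n$ by Hausdorff's formula. The symbols $\kappa^+$, $\rho$, $\lambda_n$, and $\lambda$ always denote these ordinals, whichever model we are working in.

Let $H$ be $V_0$-generic for $\Add(\rho,\lambda)$, the set of partial functions from $\lambda\times\rho$ to $2$ of size less than $\rho$, and put $V=V_0[H]$. This forcing preserves cofinalities and adds no sequences of length less than $\rho$, so (a) and (c) hold in $V$.

Because the intersection of $\kappa$ dense open subsets of $\Add(\rho,\lambda)$ is dense, the image $j[H]$ generates an $M^0$-generic filter $H^*$. Thus $j$ lifts to
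\begin{equation}
j:V\to M=M^0[H^*],
\end{equation}
and the lifted map is the ultrapower of $V$ by $E$. Since $H(\rho)\subseteq M$ contains every $\kappa$-sequence from $[\rho]^{<\omega}$, the model $M$ is closed under $\kappa$-sequences in $V$. Since $j(\Add(\rho,\lambda))$ is $j(\rho)$-closed in $M^0$, every $\rho$-sequence of elements of $M^0$ that lies in $M$ already lies in $M^0$.

\subsection{Generics over the ultrapower}
Our first task is to find suitable $M$-generic filters inside $V$. The Cohen part will supply branches, while the collapse serves only to bring the result down to $\aleph_{\omega+1}$. The argument for the collapse is the usual construction of a guiding generic, which goes back to Woodin (see \cite{C}).

\begin{lemma}
\label{generics}
For each $n<\omega$, there is a filter $G^n\in V$ that is $M$-generic for
\begin{equation}
\bigl(\Add(\rho,\lambda_n)\times\Col(\rho^+,{<}j(\kappa))\bigr)^M.
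\end{equation}
\end{lemma}
\begin{proof}
Call the two factors $\mathbb A$ and $\mathbb C$. The first is also $\Add(\rho,\lambda_n)^{M^0}$, and $H\cap\mathbb A$ is a filter on it. Let $\mathcal A\in M$ be a maximal antichain of $\mathbb A$. It has size at most $\rho$ in $M$, so it belongs to $M^0$. Hence there is a set $x\subseteq\lambda_n$ in $M^0$, of size $\rho$ there, such that the members of $\mathcal A$ have their domains inside $x\times\rho$. A bijection in $M^0$ between $x$ and $\rho$ carries any condition of $V_0$ with domain inside $x\times\rho$ to an element of $H(\rho)$. So all such conditions belong to $\mathbb A$. It follows that $\mathcal A$ is a maximal antichain of $\Add(\rho,\lambda)^{V_0}$, and $H$ meets it. Thus $H\cap\mathbb A$ is $M$-generic.

Now let $i:V\to M'$ be the ultrapower by the normal measure derived from $j$, and let $k:M'\to M$ be the factor map. Let $\mathbb C'=\Col(\kappa^{+3},{<}i(\kappa))^{M'}$, so that $k(\mathbb C')=\mathbb C$. In $V$ this forcing is $\kappa^+$-closed, and $M'$ contains only $|i(\kappa)|=\kappa^+$ of its maximal antichains. So there is an $M'$-generic filter $g'\subseteq\mathbb C'$ in $V$.

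Suppose $D=j(f)(a)$ is a dense open subset of $\mathbb C$. In $M'$, let $D'$ be the intersection of those sets $i(f)(b)$, for $b$ a finite subset of $(\kappa^{++})^{M'}$, that are dense open in $\mathbb C'$. Then $D'$ is dense and $k(D')\subseteq D$. Hence $k[g']$ generates an $M$-generic filter $g\subseteq\mathbb C$.

Finally, in $M$ the forcing $\mathbb A$ is $\rho^+$-c.c.\ and $\mathbb C$ is $\rho^+$-closed. By Easton's Lemma, $G^n=(H\cap\mathbb A)\times g$ is $M$-generic.
\end{proof}

\subsection{The iteration}
Let $\langle M_n,j_{m,n}:m\leq n\leq\omega\rangle$ be the iteration of $V=M_0$ by $E$, with direct limit $M_\omega$, and write $j_n$ for $j_{0,n}$. For finite $n$, let $\kappa_n=j_n(\kappa)$ and $\rho_n=j_n(\rho)$. We use the following standard facts, in which $m$ and $n$ are finite.
\begin{itemize}
\item All the models are transitive. From stage $m$ on, the iteration is the one defined in $M_m$ from $j_m(E)$. In particular $M_\omega\subseteq M_{m+1}\subseteq M_m$.
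\item $j_{n+1}=j\circ j_n$, and $\kappa_n<\rho_n<\kappa_{n+1}$.
\item $M_{n+1}$ is closed under $\kappa_n$-sequences in $M_n$. Hence each $M_n$ is closed under countable sequences in $V$.
\item $j_{n,\omega}$ has critical point $\kappa_n$, so $M_n$ and $M_\omega$ have the same sets of rank less than $\kappa_n$.
\end{itemize}
The ordinals that will become $\aleph_\omega$ and $\aleph_{\omega+1}$ are
\begin{equation}
\theta=j_\omega(\kappa)=\sup_{n<\omega}\kappa_n\quad\text{and}\quad\mu=j_\omega(\kappa^+)=(\theta^+)^{M_\omega}.
\end{equation}

\begin{lemma}
\label{sizes}
Let $m,n<\omega$.
\begin{enumerate}
\item In $V$ we have $|\mu|\leq\rho$, and $\mu<j_\omega(\eta)<\lambda_0$.
\item $j_m(\lambda_n)=\lambda_n$.
\item In $M_m$ the cofinality of $\mu$ is $j_m(\kappa^+)$. In particular, in $V$ it is $\kappa^+$.
\end{enumerate}
\end{lemma}
\begin{proof}
Counting pairs $(f,a)$ shows that $|j(\alpha)|\leq|\alpha|^\kappa\cdot\rho$ for each ordinal $\alpha$. As $\rho^\kappa=\rho$, the same bound holds for $|j_n(\alpha)|$ by induction, and therefore for $|j_\omega(\alpha)|$. This gives (1).

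The map $j$ is continuous at ordinals of cofinality greater than $\kappa$, and by the same bound it maps $\lambda_n$ into $\lambda_n$. This gives (2).

Continuity also shows, by induction, that $j_n[\kappa^+]$ is cofinal in $j_n(\kappa^+)$. Each ordinal below $\mu$ is $j_{n,\omega}(\beta)$ for some $n$ and some $\beta<j_n(\kappa^+)$, so $j_\omega[\kappa^+]$ is cofinal in $\mu$. This is (3) for $m=0$. The general case is the same argument carried out in $M_m$, since $\mu=j_{m,\omega}(j_m(\kappa^+))$.
\end{proof}

Now let $G_n=j_n(G^n)$. By elementarity and Lemma~\ref{sizes}(2), $G_n$ belongs to $M_n$ and is $M_{n+1}$-generic for
\begin{equation}
\mathbb Q_n=\bigl(\Add(\rho_n,\lambda_n)\times\Col(\rho_n^+,{<}\kappa_{n+1})\bigr)^{M_{n+1}}.
\end{equation}
Let $c$ be $V$-generic for $\Col(\omega,\kappa)$. This forcing has size $\kappa$, so $V$ and $V[c]$ have the same cardinals and cofinalities above $\kappa$.

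\begin{lemma}
\label{outer}
For $1\leq m<\omega$, the filter $G_0\times\dots\times G_{m-1}\times c$ is generic over $M_m$. In the resulting extension $K_m$,
\begin{enumerate}
\item $j_m(\kappa^+)$ is a regular cardinal and is the cofinality of $\mu$, and
\item there are at most $\lambda_{m-1}$ functions from $\kappa_m$ to $\mu$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $n<m$, the models $M_m$ and $M_{n+1}$ have the same $\kappa_{n+1}$-sequences of ordinals. So $\mathbb Q_n$ belongs to $M_m$ and has the same definition there. We add the filters in reverse order. The filter $G_n$ is generic over $M_{n+1}$, which includes $M_m$ and contains $G_{n+1},\dots,G_{m-1}$. The filter $c$ is generic over $V$, which contains all of the $G_n$. Genericity of the product follows from the product lemma.

Work in $M_m$, where $\kappa_m$ is inaccessible and, by elementarity, $\lambda_{m-1}^{\kappa_m}=\lambda_{m-1}$. Conditions in the product can be viewed as partial functions of size less than $\kappa_m$ with values in $\kappa_m$, and two of them are compatible if they agree on their common domain. So the product is $\kappa_m^+$-c.c.\ by the $\Delta$-system lemma. With Lemma~\ref{sizes}(3), this gives (1).

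The product has size at most $\lambda_{m-1}$, and $\mu<\lambda_{m-1}$. A name for a function from $\kappa_m$ to $\mu$ is given by $\kappa_m$ antichains labelled by ordinals below $\mu$. There are at most $\lambda_{m-1}^{\kappa_m}=\lambda_{m-1}$ such names, and (2) follows.
\end{proof}

\subsection{The model $N$}
Fix a set of ordinals $A\in M_\omega$ coding the transitive set $V_{j_\omega(\lambda)}\cap M_\omega$. Using the G\"odel pairing function, let $X\in V[c]$ be a set of ordinals coding
\begin{itemize}
\item the set $A$ and the sequences $\langle\kappa_n:n<\omega\rangle$ and $\langle\lambda_n:n<\omega\rangle$,
\item the generic function given by $c$, and
\item the sequence of Cohen and collapsing functions given by $\langle G_n:n<\omega\rangle$.
\end{itemize}

\begin{definition}
$N=L[X]$.
\end{definition}

This is an inner model of $V[c]$ satisfying {\sf ZFC}. It contains $V_{j_\omega(\lambda)}\cap M_\omega$, and hence $V_{\kappa_{n+1}}\cap M_{n+1}$ for every $n$. All of our upper bounds in $N$ will come from the next lemma.

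\begin{lemma}
\label{inside}
$N\subseteq K_m\subseteq V[c]$ whenever $1\leq m<\omega$.
\end{lemma}
\begin{proof}
The set $A$ lies in $M_m$, as does $G_n$ for each $n\geq m$. By closure under countable sequences, $M_m$ contains $\langle G_n:n\geq m\rangle$ and the two sequences of ordinals. The remaining finitely many filters lie in $K_m$. So $X\in K_m$.
\end{proof}

\section{Independence results}

\subsection{Computations}
We first locate $\mu$ among the cardinals of $N$.

\begin{proposition}
\label{alephs}
In $N$, $\theta=\aleph_\omega$ and $\mu=\aleph_{\omega+1}$.
\end{proposition}
\begin{proof}
For $m\geq1$ the ordinal $j_m(\kappa^+)$ is a cardinal in $K_m$, hence in $N$, and these ordinals are cofinal in $\theta$. On the other hand, $\kappa_0$ is countable in $N$. Any cardinal of $N$ in $[\kappa_n,\kappa_{n+1})$ is a cardinal of $M_{n+1}$ not collapsed by $G_n$, so it is $(\kappa_n^{+i})^{M_{n+1}}$ for some $i\leq3$. Therefore $\theta=\aleph_\omega^N$.

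There are no cardinals of $N$ strictly between $\theta$ and $\mu$, because $N$ contains the relevant surjections from $M_\omega$. For every $m\geq1$ we have
\begin{equation}
\cf^N(\mu)\geq\cf^{K_m}(\mu)=j_m(\kappa^+).
\end{equation}
So $\cf^N(\mu)$ is a regular cardinal of $N$ in $[\theta,\mu]$, and it can only be $\mu$.
\end{proof}

The next proposition is the heart of the proof. Each $\lambda_n$ is a cardinal in $V[c]$, and so in every model under discussion.

\begin{proposition}
\label{value}
In $N$, $\ded\mu=\lambda<\lambda^{\aleph_0}$.
\end{proposition}
\begin{proof}
Let $h_n:\lambda_n\times\rho_n\to2$ be the Cohen function given by $G_n$. By genericity, the functions $h_n(\alpha,\cdot)$ for $\alpha<\lambda_n$ are distinct, and their proper initial segments lie in the tree $({}^{<\rho_n}2)^{M_{n+1}}$. This tree has size $\rho_n$ in $M_{n+1}$, and both the tree and an enumeration of it belong to $N$. So $N$ satisfies $\ded\mu\geq\lambda_n$ for each $n$, and hence $\ded\mu\geq\lambda$.

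For the other direction, let $I\in N$ be a linear order on a subset of $\mu$. By Proposition~\ref{alephs}, the cuts of $I$ in $N$ are of two kinds.

A non-empty cut whose cofinality in $N$ is less than $\theta$ is generated by the range of a function in $N$ from $\kappa_m$ to $\mu$, for some $m\geq1$. The model $N$ has fewer than $\lambda_m$ such functions. Otherwise Lemmas~\ref{outer} and~\ref{inside} would give an injection of $\lambda_m$ into $\lambda_{m-1}$ in $K_m$. Summing over $m$, we see that $N$ has at most $\lambda$ cuts of this kind.

A cut whose cofinality in $N$ is $\mu$ has cofinality $\kappa^+$ in $V[c]$, by Lemma~\ref{sizes}(3). In $V[c]$ it is therefore generated by the range of a function from $\kappa^+$ to $\mu$. Now $|\mu|\leq\rho$, and the equation $\rho^{\kappa^+}=\rho$ holds in $V$ and survives a forcing of size $\kappa$. So $V[c]$ has at most $\rho$ such cuts, and consequently $N$ has fewer than $\lambda_0$.

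Thus $\ded\mu=\lambda$ in $N$. Since $\langle\lambda_n:n<\omega\rangle\in N$, K\"onig's theorem gives $\lambda<\lambda^{\aleph_0}$.
\end{proof}

So far the value of $\eta$ has played no role. We now let it take the part suggested by Theorem~\ref{upper}.

\begin{proposition}
\label{gap}
Suppose that $V_0$ also satisfies
\begin{enumerate}
\item[(d)] $\lambda^{\aleph_0}<\eta^{\kappa^+}$.
\end{enumerate}
Then $\lambda^{\aleph_0}<2^\mu$ in $N$.
\end{proposition}
\begin{proof}
Condition (d) remains true in $V$. Let $\chi$ be the successor of $\lambda^{\aleph_0}$ as computed in $V$. In $V$ we have $\lambda^\kappa\leq\prod_n\lambda_n^\kappa=\lambda^{\aleph_0}<\chi$. Counting names, we find that $V[c]$ has fewer than $\chi$ functions from $\omega$ to $\lambda$. Since $\chi$ is a cardinal of $V[c]$, it follows that
\begin{equation}
(\lambda^{\aleph_0})^N<\chi.
\end{equation}

Let $F=j_\omega({}^{\kappa^+}\eta)$, the set of functions in $M_\omega$ from $\mu$ to $j_\omega(\eta)$. It belongs to $N$ by our choice of $A$. As $j_\omega$ is one-to-one, (d) shows that $F$ has size at least $\chi$ in $V$. The same is then true in $V[c]$, and hence in $N$. But $N$ satisfies $j_\omega(\eta)<\lambda=\ded\mu\leq2^\mu$, and so in $N$
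\begin{equation}
\lambda^{\aleph_0}<\chi\leq|F|\leq(2^\mu)^\mu=2^\mu.\qedhere
\end{equation}
\end{proof}

\subsection{Conclusions}
It remains to arrange the four hypotheses.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\eta$ be supercompact. After a standard preliminary forcing we may assume {\sf GCH}. By reflection there is a $(\kappa+2)$-strong cardinal $\kappa<\eta$, so (a) and (b) hold, say with extender $E$.

Perform Laver's preparation \cite{L} above $\rho^+$, and then add $\eta^{+\omega_2+1}$ Cohen subsets of $\eta$. This leaves $\eta$ supercompact. Next use Magidor's forcing \cite{Ma} to change the cofinality of $\eta$ to $\kappa^+$, with the generic club starting above $2^{\rho^+}$. That forcing preserves cardinals, keeps $\eta$ a strong limit, and adds no subsets of $\rho^+$. Let $V_0$ be the resulting model.

None of the three steps changes $H(\rho^+)$, so (a) still holds. So does (b), because $E$ is still countably complete, and the part of its ultrapower below rank $j(\kappa)$ depends only on $E$ and $V_{\kappa+1}$. As $\eta$ is a strong limit of cofinality $\kappa^+$, we have
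\begin{equation}
\eta^\kappa=\eta\quad\text{and}\quad\eta^{\kappa^+}=2^\eta>\eta^{+\omega_2}.
\end{equation}
In particular, (c) holds.

For (d), let $B=\{\lambda_n:n<\omega\}$. This is a progressive interval of regular cardinals. By Shelah's theorems (see \cite{AM}), $\pcf(B)$ is an interval of regular cardinals of size at most $2^{\aleph_0}=\aleph_1$, and its maximum is $\cf([\lambda]^\eta,\subseteq)$. Therefore
\begin{equation}
\lambda^{\aleph_0}\leq\cf([\lambda]^\eta,\subseteq)\cdot\eta^{\aleph_0}<\eta^{+\omega_2},
\end{equation}
and (d) holds. By Propositions~\ref{alephs}, \ref{value}, and~\ref{gap}, the model $N$ built over $V_0$ satisfies (\ref{goal}).
\end{proof}

If we only want the first inequality at a regular cardinal, a much weaker assumption is enough.

\begin{corollary}
\label{regular}
If {\sf ZFC} is consistent with {\sf GCH} and a cardinal $\kappa$ that is $(\kappa+2)$-strong, then it is consistent with
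\begin{equation}
\ded\aleph_{\omega+1}=\aleph_{\omega+\omega}<(\ded\aleph_{\omega+1})^{\aleph_0}.
\end{equation}
\end{corollary}
\begin{proof}
Take $\eta=\rho$, so that (a)--(c) hold. Then $\lambda\leq j_\omega(\lambda)=(\theta^{+\omega})^{M_\omega}$, and every cardinal of $N$ below this ordinal is a cardinal of $M_\omega$. Since $\lambda$ is a limit cardinal of $N$ above $\theta$, it is $\aleph_{\omega+\omega}^N$. Now apply Propositions~\ref{alephs} and~\ref{value}.
\end{proof}

By Corollary~\ref{ssh}, the conclusions of Theorem~\ref{main} and Corollary~\ref{regular} each imply that {\sf SSH} fails. So neither can be obtained without large cardinals.

\section{On the six functions}

\subsection{Back to model theory}
The six functions in (\ref{six}) take at most five values at any one cardinal, because $\mu+2^{\aleph_0}$ is always equal to $\mu$ or to $\mu^{\aleph_0}$. The model of Theorem~\ref{main} attains this bound. Indeed, $\ded\mu<(\ded\mu)^{\aleph_0}$ rules out $\ded\mu=\mu^{\aleph_0}$, and by Kunen's observation it rules out $\mu^{\aleph_0}=\mu$. So for $\mu=\aleph_{\omega+1}$ we have
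\begin{equation}
\mu<\mu^{\aleph_0}<\ded\mu<(\ded\mu)^{\aleph_0}<2^\mu.
\end{equation}

\subsection{Smaller cardinals}
Theorem~\ref{lower} shows that if $2^{\aleph_0}<\aleph_{\omega_1}$, then $\ded\aleph_n=(\ded\aleph_n)^{\aleph_0}$ for $1\leq n<\omega$, since neither of its alternatives can hold. The same equality is trivial for $n=0$. Under this assumption on the continuum, then, no regular cardinal below $\aleph_{\omega+1}$ can serve in our results. Our construction realizes the first alternative of that theorem, and we do not know whether the second can be put to use.

\begin{question}
Is $\ded\aleph_1<(\ded\aleph_1)^{\aleph_0}$ consistent?
\end{question}

\begin{question}
Can both inequalities in (\ref{chain}) be strict at $\mu=\aleph_\omega$?
\end{question}

\subsection{Consistency strength}
Supercompactness was used only to obtain (a)--(d), and we have not tried to match the lower bound that comes from Theorem~\ref{upper}.

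\begin{question}
What is the consistency strength of the existence of a cardinal $\mu$ with $\ded\mu<(\ded\mu)^{\aleph_0}<2^\mu$?
\end{question}

\end{document}
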